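\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\paren}[1]{\left(#1\right)}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\eFF}{(\mathcal F^{e}_D,\mathcal F)}
\newcommand{\oFF}{(\mathcal F^{e}_1,\mathcal F)}

\title{Partition of Sparse Simple Graphs into a Forest and a Forest with Small Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{$(a,b)$-sparse} if each set $A$ of at least two vertices spans at most $a|A|+b$ edges. For every $D\ge1$ we find the exact sparseness that guarantees a vertex partition of a simple graph into two induced forests, one of which has at most $D$ edges in each component. The case $D=1$ says that every $(9/5,2/5)$-sparse simple graph splits into a forest and a graph of maximum degree at most one. This proves a conjecture of Choi, Kostochka, and Yancey, and the general case solves their problem of extending their multigraph theorem to simple graphs. For each $D$, infinitely many critical graphs show that the bound is sharp.
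\end{abstract}

\section{Introduction}

\subsection{History and results}
Graphs in this paper are finite and simple. A \emph{$d$-vertex} is a vertex of degree $d$. We write $e(A)$ for the number of edges inside a vertex set $A$, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. A graph is \emph{$(a,b)$-sparse} if $e(A)\le a|A|+b$ whenever $|A|\ge2$.

Following Choi, Kostochka, and Yancey~\cite{CKY}, call a partition $(M,F)$ of $V(G)$ an \emph{$\eFF$-coloring} if both parts induce forests and no component of $G[M]$ has more than $D$ edges. Cranston and Yancey~\cite{CY1} found the exact sparseness conditions for $D=0$. If $F$ is required to be independent, the exact conditions are due to Borodin and Kostochka~\cite{BK} for $D=1$ and to Cranston and Yancey~\cite{CY2} for larger $D$.

For multigraphs and $D\ge1$ the problem was solved in~\cite{CKY}. There the best coefficient $a$ is $2-\frac1{2D+2}$ for odd $D$ and $2-\frac1{2D+1}$ for even $D$. That paper also gives exact bounds when the maximum degree of $G[M]$ is at most $D$, except for simple graphs with $D=1$. It ends with the conjecture that every $(\frac95,\frac25)$-sparse simple graph has an $\oFF$-coloring, and with the problem of finding the bounds for $\eFF$-colorings of simple graphs. We settle both.

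\begin{theorem}\label{thm:main}
(i) For odd $D\ge1$, every $\paren{\frac{6D+3}{3D+2},\frac{2}{3D+2}}$-sparse simple graph has an $\eFF$-coloring.

(ii) For even $D\ge2$, every $\paren{\frac{12D}{6D+1},\frac{5}{6D+1}}$-sparse simple graph has an $\eFF$-coloring.
\end{theorem}

Let $mad$ denote maximum average degree. Hendrey, Norin, and Wood asked for the largest $f_{a,b}$ such that each graph with $mad<f_{a,b}$ has a vertex partition into a graph with $mad<a$ and a graph with $mad<b$; see~\cite{CY2}. Nadara and Smulewicz~\cite{NS} proved $f_{a,2}\ge a+2$. Recently Grzesik, Kopfov\'a, Kucheriya, Li, and Prorok~\cite{GKKLP} proved $f_{a,b}\ge a+b$ in general. Theorem~\ref{thm:main} and the examples of Section~\ref{sec:constr} determine $f_{a,2}$ for all $1<a<2$.

\begin{cor}\label{cor:mad}
Let $D\ge1$ and $\frac{2D}{D+1}<a\le\frac{2D+2}{D+2}$. Then $f_{a,2}=4-\frac2{3D+2}$ if $D$ is odd, and $f_{a,2}=4-\frac4{6D+1}$ if $D$ is even.
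\end{cor}

\subsection{Proof ideas and structure of the paper}
A graph is \emph{$\eFF$-critical} if it has no $\eFF$-coloring while all its proper subgraphs have one. In terms of critical graphs our result is the following.

\begin{theorem}\label{thm:crit}
An $\eFF$-critical simple graph on $n$ vertices has at least $\frac{(6D+3)n+3}{3D+2}$ edges if $D\ge1$ is odd, and at least $\frac{12Dn+6}{6D+1}$ edges if $D\ge2$ is even. For each $D$, equality holds for infinitely many critical graphs.
\end{theorem}

We use the potential method with vertex weights, as in~\cite{CKY,CY2}. The difficulty is that, at our density, the usual reduction of a $3$-vertex lowers the potential of the whole graph.

For $D=1$ we overcome this by proving a stronger statement. Vertices may carry \emph{roots}, and each component of $G[F]$ may contain only one root. (Weights for both color classes were used for bounded-degree forests by Yancey~\cite{Y}.) With no roots this statement is the conjecture, and with one root at every vertex it is the theorem of Borodin and Kostochka~\cite{BK}. We show that a smallest counterexample either has no roots or has a root on every cycle, and we treat these two cases separately. Larger odd $D$ reduces to $D=1$. For even $D$ we finish with a theorem from~\cite{CY1}.

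Section~\ref{sec:constr} contains the sharpness examples, and Section~\ref{sec:premise} states the weighted theorem. Sections~\ref{sec:gap} and~\ref{sec:common} give the gap lemmas and the common reductions. We complete the case $D=1$ in Section~\ref{sec:one} and the case $D\ge2$ in Section~\ref{sec:more}.

\section{Constructions}\label{sec:constr}

Throughout the paper we use
\[
k=D+1,\qquad m=\lfloor k/2\rfloor,\qquad h=m+1,\qquad N=3k-\delta,
\]
where $\delta=1$ for even $k$ and $\delta=5/2$ for odd $k$. Thus $N=6m-1$ for even $k$ and $N=6m+\frac12$ for odd $k$. For an unweighted graph put $\rho(A)=(2N-1)|A|-Ne(A)$. The hypothesis of Theorem~\ref{thm:main} says that $\rho(A)>-3$ for all $A$.

A \emph{gadget} at $v$ is a new triangle whose three vertices are joined to $v$; this is the $3$-fundamental gadget of~\cite{CKY}. Take disjoint copies $Q_1,\dots,Q_t$ of $K_4$. In each $Q_i$, add $k-h$ gadgets at one vertex and $m$ gadgets at each of the other three, and let $a_i,b_i$ be two of those three. For each $i<t$ make two changes. First, delete one gadget at $b_i$. Second, choose a vertex $x_{i+1}$ in a gadget at $a_{i+1}$ and replace the edge $x_{i+1}a_{i+1}$ by $x_{i+1}b_i$. Call the result $G_t$. \emph{Block $i$} consists of $Q_i$ and its gadgets.

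\begin{lemma}\label{lem:constr}
The graph $G_t$ has no $\eFF$-coloring. Moreover, $\rho(V(G_t))=-3$, and $\rho(A)\ge0$ for all $A\subsetneq V(G_t)$.
\end{lemma}
\begin{proof}
Suppose $(M,F)$ is a coloring. Exactly two vertices of each $Q_i$ are in $M$. Suppose every vertex of $Q_i$ has a neighbor in $M$ in each of its gadgets, as is the case for $i=1$. Then the component of $G_t[M]$ meeting $Q_i$ has at least $2+(k-h)+m=k+1$ vertices, unless $i<t$ and $b_i\in M$. In that case it has $k$ vertices in block $i$. Hence $x_{i+1}\in F$, and the supposition holds for $i+1$. At $i=t$ we get a contradiction.

The vertices of a gadget, with their incident edges, contribute $-3$ to $\rho(A)$ if $A$ contains them and all their neighbors. We then call the gadget \emph{full}. Otherwise they contribute at least $0$. So a vertex of $Q_i\cap A$ together with its gadgets contributes at least $2N-1-3m\ge N+1$. Therefore block $i$ contributes at least $0$ if $A\cap Q_i=\emptyset$, and at least $3$ if $1\le|A\cap Q_i|\le3$.

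Now let $Q_i\subseteq A$. Since $2N-4-3(k-h+3m)=-3$, a block whose gadgets are all full contributes $-3$ for $i=t$ and $0$ for $i<t$. It contributes at least $3$ more if some gadget is not full. Hence $\rho(A)<0$ forces $A$ to contain block $t$ and $b_{t-1}$, then block $t-1$ and $b_{t-2}$, and so on.
\end{proof}

By Theorem~\ref{thm:main}, every proper subgraph of $G_t$ is colorable. So $G_t$ is critical and attains the bound of Theorem~\ref{thm:crit}. Also $mad(G_t)\to4-2/N$, which gives the upper bounds in Corollary~\ref{cor:mad}.

\section{Premise}\label{sec:premise}

An \emph{instance} is a graph in which each vertex $v$ has a \emph{weight} $w(v)\in\set{1,\dots,k+1}$ and a number $g(v)\in\set{0,1,2}$ of \emph{roots}. For $k\ge3$ we require $g\equiv0$. A \emph{coloring} is a partition $(M,F)$ into two induced forests such that each $M$-component has total weight at most $k$ and each $F$-component has at most one root. A vertex or subgraph with no roots is \emph{unrooted}.

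For $k=2$, the \emph{potential} $p(v)$ of a vertex is given by
\[
\begin{array}{c|ccc}
 & w=1&w=2&w=3\\\hline
g=0&9&6&4\\
g=1&6&3&1\\
g=2&2&0&-3
\end{array}
\]
For $k\ge3$, a vertex of weight $w$ has potential
\[
p(v)=2N+2-3w+\varepsilon(w),\qquad
\varepsilon(w)=\begin{cases}0&\text{if }w\le h,\\ \min\set{\delta,3/2}&\text{if }w=h+1,\\ \delta&\text{if }w\ge h+2.\end{cases}
\]
This decreases from $2N-1$ to $N-1$ as $w$ grows. In both cases put $\rho(A)=\sum_{v\in A}p(v)-Ne(A)$.

\begin{theorem}\label{thm:pot}
For every $k\ge2$, an instance with $\rho(A)>-3$ for all vertex sets $A$ has a coloring.
\end{theorem}

Theorem~\ref{thm:main} is the case $w\equiv1$, $g\equiv0$. Fix $k$, and let $G$ be a counterexample to Theorem~\ref{thm:pot} with fewest vertices and, subject to that, fewest edges. Write $V=V(G)$, $n=|V|$ and $r=\rho(V)$. Then $G$ is connected and $n\ge2$. Potentials are integers for even $k$, so $r\ge-2$. They are multiples of $\frac12$ for odd $k$, so $r\ge-\frac52$.

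We extend colorings by two rules. In both, a root at $v$ counts as a colored neighbor of $v$ in $F$.
\begin{itemize}
\item Let $w(v)\le k$ and let $v$ have at most two colored neighbors. To color $v$ \emph{greedily}, put it in $M$ if they are all in $F$, and in $F$ otherwise. This is always valid.
\item Let $v$ have three colored neighbors. The \emph{minority rule} gives $v$ the color used on at most one of them. This can only violate the weight bound in $M$.
\end{itemize}
Coloring $G-v$ and extending gives the following.

\begin{lemma}\label{lem:deg}
If $g(v)=0$, then $d(v)\ge2$. If $w(v)\le k$, then $d(v)+g(v)\ge3$.\qed
\end{lemma}

We use three operations on a vertex $v$. The \emph{cost} of an operation is the resulting decrease of $p(v)$.
\begin{itemize}
\item To \emph{raise $v$ by $j$} is to replace $w(v)$ by $\min\set{w(v)+j,k+1}$. This costs at most $3j$. By default $j=1$.
\item To \emph{force $v$} is to set $w(v)=k+1$, so that $v$ must be in $F$. This costs at most $N$.
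\item For $k=2$, to \emph{root $v$} is to replace $g(v)$ by $\min\set{g(v)+1,2}$. This costs at most $4$, and at most $3$ unless $g(v)=1$.
\end{itemize}

If $G'$ is an uncolorable instance smaller than $G$, a \emph{bad set} of $G'$ is a set $B$ of minimum potential in $G'$. By the choice of $G$, $\rho_{G'}(B)\le-3$.

Let $\emptyset\ne S\subsetneq V$. A \emph{boundary edge} is an edge $xy$ with $x\in S$ and $y\notin S$, and then $x$ is a \emph{boundary vertex}. The set $S$ is \emph{closed} if no outside vertex has two neighbors in $S$. A \emph{reduction} of $S$ is an instance $G'$ on $V-S$ such that every coloring of $G'$ extends to $G$ and
\[
s(B):=\rho_{G'}(B)-\rho(B)+Ne(B,S)\ge0\qquad\text{for all }B\subseteq V-S .
\]
We say that it \emph{saves} $s(V-S)$. A bad set $B$ of $G'$ satisfies
\begin{equation}\label{eq:red}
\rho(S\cup B)\le\rho(S)-3-s(B).
\end{equation}

Given a coloring of $G[S]$, a boundary edge $xy$ with $x\in F$ is an \emph{$F$-edge}. For $k=2$, a vertex is \emph{free} if it forms an $M$-component of weight $1$. The \emph{standard reduction} for $k=2$ starts with $G-S$ and treats the boundary edges $xy$ in any order:
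\begin{itemize}
\item if $x\in F$, root $y$;
\item if $x$ is free, then for one boundary edge $xy$ at $x$, raise $y$;
\item in all remaining cases, force $y$.
\end{itemize}
In a coloring of the result, each $F$-component has at most one original root or attachment to $S\cap F$ in total, so the two colorings combine. Each edge saves $5$ minus the cost of its operation. Thus an $F$-edge saves at least $1$, and a free boundary vertex saves at least $2$.

If $g\equiv0$, $S$ is closed and $|S|\ge2$, a coloring of $G[S]$ also gives a \emph{contraction}. Identify $S\cap F$ to one vertex $f$ of weight $k+1$, delete $S\cap M$, and force the outside neighbors of $S\cap M$. A coloring of the contraction would yield one of $G$. For a bad set $B$, the set $U=S\cup(B-f)$ satisfies
\begin{equation}\label{eq:con}
\rho(U)\le\rho(S)-3,\quad\text{and}\quad \rho(U)\le\rho(S)-N-2\ \text{ if $B$ contains $f$ or a neighbor of $f$.}
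\end{equation}

\begin{lemma}\label{lem:bad}
If $B$ is a bad set of $G'$, then $G'[B]$ has no coloring.
\end{lemma}
\begin{proof}
Otherwise $B\ne V(G')$. The set $B$ is closed, since all vertex potentials are less than $2N$, and $|B|\ge2$ if $k\ge3$. Inside $G'$, apply to $B$ the standard reduction if $k=2$, or the contraction if $k\ge3$. Then \eqref{eq:red} or~\eqref{eq:con} gives a set of smaller potential than $B$.
\end{proof}

Once Theorem~\ref{thm:pot} is proved, this argument applies to every uncolorable instance. So the vertex set of a critical graph has potential at most $-3$, which is the bound in Theorem~\ref{thm:crit}.

\section{Gap Lemmas}\label{sec:gap}

\subsection{The case $D=1$}

\begin{lemma}\label{lem:gap1}
Let $k=2$ and $\emptyset\ne S\subsetneq V$.
\begin{enumerate}[(i)]
\item If $\rho(S)\le4$, then every reduction of $S$ saves at most $\rho(S)-r-3\le\rho(S)-1$.
\item $\rho(S)\ge\min\set{r+4,5}\ge2$.
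\item If $|V-S|\ge2$, then $\rho(S)\ge\min\set{r+5,4}\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $S$ have minimum potential among nonempty proper subsets. In \eqref{eq:red} we must have $S\cup B=V$, so every reduction saves at most $\rho(S)-1$. As $G[S]$ is colorable, $\rho(S)\ge1$. So $G[S]$ is still colorable after a boundary vertex is raised. That vertex is then free or in $F$, and the standard reduction saves at least $1$. Hence $\rho(S)\ge2$.

Now let $S$ be any nonempty proper set with $\rho(S)\le4$. Then \eqref{eq:red} gives $\rho(S\cup B)\le1$, so $S\cup B=V$, which proves~(i). Raising a boundary vertex again gives~(ii).

If (iii) fails, then $\rho(S)=r+4\le3$, and every reduction saves at most $1$. By (ii), $S$ is closed. Let $x_1y_1,\dots,x_dy_d$ be the boundary edges. We have $d\ge2$, since otherwise $\rho(V-S)=1$. Raising $x_i$ gives a coloring $\varphi_i$ of $G[S]$. As it saves at most $1$, its only $F$-edge is $x_iy_i$, and $g(y_i)=1$.

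In $G-S$, force $y_3,\dots,y_d$, add the edge $y_1y_2$ if it is absent, and raise $y_1$. In any coloring exactly one of $y_1,y_2$ is in $M$. If it is $y_i$, then $\varphi_i$ extends the coloring to $G$. The first two edges cost at most $8$ together, so this reduction saves at least $2$, a contradiction.
\end{proof}

We call this treatment of two boundary edges an \emph{exchange}.

\subsection{The case $D\ge2$}

The first lemma follows the pattern of the gap lemmas in~\cite{CKY}.

\begin{lemma}\label{lem:gap2}
Let $k\ge3$ and $\emptyset\ne S\subsetneq V$. Then $\rho(S)>N-2$. If $2\le|S|\le n-2$, then $\rho(S)>N-1$.
\end{lemma}
\begin{proof}
A single vertex has potential at least $N-1$, and $\rho(V-v)\ge r+N+1>N-2$ by Lemma~\ref{lem:deg}. Let $S$ have minimum potential subject to $2\le|S|\le n-2$, and suppose $\rho(S)\le N-1$. No nonempty proper subset of $V$ has potential at most $\rho(S)-1$. In particular, $S$ is closed, and $U=V$ in~\eqref{eq:con}. If a coloring of $G[S]$ had an $F$-edge, then \eqref{eq:con} would give $r\le-3$. So the boundary vertices are in $M$ in every coloring of $G[S]$.

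Take a boundary edge $xy$. The instance $G-xy$ with $y$ forced is uncolorable, so some $B\ni y$ has $\rho_{G-xy}(B)\le N-3$. If $B$ meets $S$, then $\rho(B\cap S)\ge\rho(S)$, and submodularity of $\rho_{G-xy}$ gives $\rho(B\cup S)\le-3$. Hence $B\cap S=\emptyset$ and $\rho(B\cup S)\le\rho(S)-3-N(e(B,S)-1)$. It follows that $B=V-S$ and that $xy$ is a cut edge.

In all colorings of the two sides, $x$ and $y$ are in $M$. Let $j_x$ and $j_y$ be the least possible weights of their components, so $j_x+j_y\ge k+1$. For $z\in\set{x,y}$, raising $z$ by $k+1-j_z$ makes its side uncolorable. Let $c_z$ be the cost of this. The union of two bad sets, one from each side, has potential at most $c_x+c_y-6-N$ in $G$. So it suffices to show that $c_x+c_y\le N+3=3(k+1)-\delta$.

This is clear if $j_x+j_y\ge k+2$. Otherwise $x$ is raised by $j_y$ and $y$ by $j_x$. By symmetry let $j_x\le j_y$, so that $w(x)\le j_x\le h\le j_y$. If $k$ is even or $j_y>h$, then $\varepsilon(w(x))$ grows from $0$ to $\delta$. Otherwise $j_x=j_y=h$, and $\varepsilon$ grows by at least $3/2$ at both $x$ and $y$.
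\end{proof}

\begin{lemma}\label{lem:gap3}
Let $k\ge3$ and $4\le|S|\le n-2$. For odd $k$, suppose $\rho(S)\le N-\frac12$ and $S$ is closed. For even $k$, suppose $\rho(S)\le N+1$ and $S$ is closed after the deletion of at most one boundary edge.
\begin{enumerate}[(i)]
\item If a coloring of $G[S]$ has an $F$-edge, then only one $F$-component contains boundary vertices, and no $M$-component of weight at most $h$ contains a boundary vertex.
\item Let $u\in S$ have exactly two neighbors outside $S$. Then $G[S]$ does not have two colorings that agree on the boundary vertices other than $u$, one with $u\in F$ and one with $u$ in an $M$-component of weight at most $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Otherwise we improve the contraction in one of two ways. If two $F$-components contain boundary vertices, contract one of them and the rest of $S\cap F$ to two separate vertices. This gains $N-1$. If $xy$ is a boundary edge with $x$ in an $M$-component of weight at most $h$, treat this edge by raising $y$ by $h$ instead of forcing it. For odd $k$ this gains at least $N-3h\ge\frac12$. For even $k$, raising by $h$ always costs at most $3h-1$, so it gains at least $N-3h+1\ge3$.

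For even $k$, one double edge may appear. We subdivide one of its edges by a forced vertex. This lowers the potential of a set by at most $1$, and only if the set contains an end of the double edge.

The new instance is smaller than $G$ and uncolorable. As in \eqref{eq:con}, a bad set gives $U\supseteq S$ with $\rho(U)\le\rho(S)-3\le N-2$, so $U=V$. Now the gain counts in full. For odd $k$ we get $r\le\rho(S)-N-2-\frac12\le-3$, and for even $k$ we get $r\le\rho(S)-N-2+1-3\le-3$. Both are impossible.

(ii) By (i), two such colorings put all boundary vertices other than $u$ in $M$. In $G-S$, force the neighbors of $S-u$. Any coloring extends to $G$: use $u\in M$ if both outside neighbors of $u$ are in $F$, and $u\in F$ otherwise. This reduction saves at least $2N$. By \eqref{eq:red} and Lemma~\ref{lem:gap2}, $S\cup B=V$, and then $r\le-N-2$, a contradiction.
\end{proof}

\section{Common Reducible Configurations}\label{sec:common}

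Let $T$ be the set of unrooted $3$-vertices of weight $m$. Let $T'$ be the set of $2$-vertices with $w=g=1$, which is empty for $k\ge3$. Put $P=T\cup T'$. The two reductions in this section are adapted from~\cite{CKY}.

\begin{lemma}\label{lem:indep}
The set $P$ is independent.
\end{lemma}
\begin{proof}
Let $x,y\in P$ be adjacent, with $x\in T'$ if either is in $T'$. Delete $x$ and $y$, and raise the other neighbors of $x$ by $m$. A coloring extends by coloring $y$ greedily and then $x$ by the minority rule. If a bad set $B$ contains at most one raised vertex, then $\rho(B)\le3m-3$. Otherwise $x,y\in T$ and $\rho(B+x)\le3m-1$. For $k\ge3$ this contradicts Lemma~\ref{lem:gap2}. For $k=2$ it contradicts Lemma~\ref{lem:gap1}, because $\rho(V-y)=r+6\ge4$ when $y\in T$.
\end{proof}

\begin{lemma}\label{lem:three}
Let $k\ge3$. Every $3$-vertex has weight at least $m$. If $k$ is odd, every neighbor of a vertex of $T$ has weight $1$ or $h+1$.
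\end{lemma}
\begin{proof}
Let $v$ be a $3$-vertex of weight $w\le m$. Delete $v$ and raise its neighbors by $w$. Colorings extend by the minority rule, so there is a bad set $B$. If $B$ contains at most one neighbor of $v$, then $\rho(B)\le3w-3$. If it contains two, then $\rho(B+v)\le3w-1$. Both contradict Lemma~\ref{lem:gap2}.

So $B$ contains all three. Writing their total cost as $9w-\gamma$, where $\gamma\ge0$, we have
\[
-3<\rho(B+v)\le6w-1-N-\gamma .
\]
Hence $w=m$, and $\gamma<3/2$ if $k$ is odd. For odd $k$, a neighbor with weight in $\set{2,\dots,h}$ contributes at least $3/2$ to $\gamma$. A neighbor with weight at least $h+2$ contributes at least $3$, since its weight grows by at most $m-1$.
\end{proof}

\section{$\oFF$-colorings}\label{sec:one}

In this section $k=2$ and $N=5$. A vertex is \emph{plain}, \emph{light} or \emph{heavy} if $(w,g)$ equals $(1,0)$, $(1,1)$ or $(2,1)$, respectively.

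By Lemma~\ref{lem:gap1}(ii), every vertex has potential at least $2$. A vertex with $(w,g)=(1,2)$ can be colored as a free vertex and so saves $2$, contrary to Lemma~\ref{lem:gap1}(i). Hence $g\le1$ everywhere, and rooting a vertex of $G$ costs $4$ if it is light and $3$ otherwise.

Let $\sigma(y)$ be the number of light neighbors of $y$ plus twice the number of its other neighbors. The \emph{$F$-reduction at $y$} puts $y$ in $F$ and roots all its neighbors. It saves $\sigma(y)$.

If $y$ is unrooted and the edge $yx$ lies on no unrooted cycle, we may \emph{spare} $x$, that is, leave it unchanged. Indeed, suppose the $F$-component of $x$ in the reduced instance contains another neighbor of $y$. Then it has no original root, so $yx$ lies on an unrooted cycle. Thus $y$ joins distinct components, and only that of $x$ can have an original root. A spared edge saves $5$, so the total saving is then at least $\sigma(y)+3$.

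With or without sparing, a bad set contains at least two of the modified neighbors, since otherwise its potential in $G$ is at most $1$.

\begin{lemma}\label{lem:types}
Every vertex is plain, light or heavy. A heavy vertex has degree $2$ and two light neighbors.
\end{lemma}
\begin{proof}
Let $y$ be unrooted with $w(y)\ge2$. Use the $F$-reduction at $y$, sparing a rooted neighbor if there is one. If $w(y)=3$, it saves at least $4$, contrary to Lemma~\ref{lem:gap1}(i). If $w(y)=2$, it saves at least $6$. A bad set $B$ then has $\rho(B+y)\le3-s(B)\le1$, so $B+y=V$ and $r\le-3$, a contradiction. Finally, a heavy vertex $y$ has $d(y)\ge2$, and $\sigma(y)\le2$ by Lemma~\ref{lem:gap1}(i).
\end{proof}

Now $\rho(V-v)$ equals $r+4$ for $v\in T'$, equals $r+6$ for $v\in T$, and is at least $r+7$ otherwise. In particular,
\begin{equation}\label{eq:two}
\text{\em if $S\subsetneq V$ and $\rho(S)=2$, then $r=-2$ and $V-S$ is a single vertex of $T'$.}
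\end{equation}

\begin{lemma}\label{lem:plain}
If $y$ is plain and $\sigma(y)\ge4-r$, then every edge at $y$ lies on an unrooted cycle, and $2d(y)\le6-r$.
\end{lemma}
\begin{proof}
Use the $F$-reduction at $y$, sparing a neighbor if possible. Let $B$ be a bad set and $S=B+y$. Let $t\ge2$ be the contribution of $B$ to $\sigma(y)$. By \eqref{eq:red}, $\rho(S)\le6-t\le4$.

Suppose $S\ne V$. If $\rho(S)=2$, then \eqref{eq:two} gives $t\ge\sigma(y)-1\ge5$, which is impossible. So all nonempty subsets of $S$ have potential at least $3$, and we can color $G[S]$ with $y$ forced. The standard reduction saves at least $\sigma(y)-t$. Lemma~\ref{lem:gap1}(i) then gives $\sigma(y)\le3-r$, a contradiction.

Thus $S=V$, and the $F$-reduction saves at most $6-r<\sigma(y)+3$. So no neighbor could be spared. In particular all neighbors are unrooted, and $2d(y)=\sigma(y)\le6-r$.
\end{proof}

\begin{lemma}\label{lem:dich}
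Either all vertices are plain and have degree $3$ or $4$, or each plain vertex has at most one plain neighbor.
\end{lemma}
\begin{proof}
Suppose $v\in T$ has exactly one light neighbor $a$. Use the $F$-reduction at $v$, sparing $a$. A bad set $B$ contains the other two neighbors, so $\rho(B+v)\le2$, and $\rho(B+v)\le-3$ if $a\in B$. Hence $a\notin B$, and $a\in T'$ by~\eqref{eq:two}. This contradicts Lemma~\ref{lem:indep}.

Consequently a plain vertex $y$ with two plain neighbors has $\sigma(y)\ge6$. By Lemma~\ref{lem:plain}, $d(y)\le4$, and every neighbor of $y$ is again a plain vertex with two plain neighbors. Since $G$ is connected, the lemma follows.
\end{proof}

\subsection{All vertices are plain}\label{sub:plain}

Assume the first alternative of Lemma~\ref{lem:dich}. Since $T$ is independent, there is a $4$-vertex, and so $r=-2$ by Lemma~\ref{lem:plain}.

Call an instance $K$ \emph{lean} if it is uncolorable, has no roots, has fewer vertices than $G$, and all its proper subsets have potential at least $-2$. Its total potential $\rho(K)$ is then at most $-3$. To \emph{suppress} a $2$-vertex is to delete it and join its neighbors.

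\begin{lemma}\label{lem:lean}
Let $f$ be a vertex of weight $3$ in a lean instance $K$.
\begin{enumerate}[(i)]
\item $\rho(K)\le1-2d_K(f)$.
\item If $d_K(f)=2$ and $f$ is in no triangle, then suppressing $f$ gives a lean instance of potential $\rho(K)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $K'$ be $K-f$ with the neighbors of $f$ rooted. Then $K'[A]$ is colorable exactly when $K[A+f]$ is. By Lemma~\ref{lem:bad}, the only bad set of $K'$ is $V(K')$. Its potential is $\rho(K)-4+2d_K(f)$.

(ii) A coloring of the new instance extends by putting $f$ in $F$. A set $A$ containing both neighbors of $f$ has new potential $\rho_K(A+f)+1$, and the other sets keep their potential.
\end{proof}

\begin{lemma}\label{lem:seven}
No vertex of $T$ lies in a triangle. Every nonempty $S$ with $|V-S|\ge2$ has $\rho(S)\ge7$.
\end{lemma}
\begin{proof}
Let $S$ have minimum potential among these sets, and suppose $\rho(S)\le6$. If an outside vertex $y$ has at least two neighbors in $S$, then minimality gives $S+y=V-v$ with $v\in T$, so $\rho(S+y)=4$. Then $y$ has exactly two neighbors in $S$, so it is a $3$-vertex adjacent to $v$, which is impossible. Hence $S$ is closed. Let $x_1y_1,\dots,x_dy_d$ be its boundary edges.

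Each $F$-edge saves $2$. If it is the only $F$-edge, it needs no operation and saves $5$. So a coloring with a forced boundary vertex saves at least $4$, and $\rho(S)\ge5$ by Lemma~\ref{lem:gap1}(i). All nonempty proper sets now have potential at least $4$. By \eqref{eq:red}, every reduction of $S$ saves at most $\rho(S)-1$. Also $|S|\ge2$, so $5d=\rho(S)+\rho(V-S)+2\ge12$ and $d\ge3$.

Call a pair $\set{i,j}$ \emph{good} if some coloring of $G[S]$ has exactly the two $F$-edges $x_iy_i$ and $x_jy_j$. Its contraction $K$ has $\rho(K)=2-\rho(S)\ge-4$. Moreover, $K$ is lean. Indeed, $\rho_K(V-S)=\rho(K)+6$, and any other proper subset $A$ has $\rho_K(A)\ge\rho(S\cup(A-f))-\rho(S)\ge-2$. By Lemma~\ref{lem:lean}(i), $y_\ell\in T$ for every $\ell\notin\set{i,j}$.

\medskip
{\bf Case 1:} $\rho(S)=5$. Forcing $x_i$ shows that every index $i$ is in a good pair. For any good pair $\set{i,j}$ we have $\rho(K)=-3$. So by Lemma~\ref{lem:lean}(ii), $f$ and each $y_\ell$ with $\ell\notin\set{i,j}$ lie in triangles of $K$.

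Let $\set{1,2}$ be good. Then $y_1y_2$ is an edge, so we may assume $y_1\notin T$. Hence every good pair contains $1$. Thus $\set{1,3}$ is good, and $y_2,y_3$ are neighbors of $y_1$ in $T$. By the triangles just found, the third neighbor of each of $y_2,y_3$ is adjacent to $y_1$. These third neighbors lie outside $S\cup T$, so both equal the fourth neighbor $z$ of $y_1$. Now $\rho(S\cup\set{y_1,y_2,y_3,z})$ is at most $1$ and is congruent to $1$ modulo $5$. This is impossible for a proper subset and for $V$.

\medskip
{\bf Case 2:} $\rho(S)=6$. For any $i\ne j$ we can color $G[S]$ with $x_i$ forced and $x_j$ raised. This saves at most $5$, so $\set{i,j}$ is good. Hence all $y_\ell$ are in $T$. In the contraction for $\set{1,2}$, suppress $f$. The result is lean with potential $-3$, so $y_3$ lies in a triangle. This triangle avoids $y_1$ and $y_2$, so it is a triangle of $G$.

\medskip
We have shown that if a nonempty $S$ has $|V-S|\ge2$ and $\rho(S)\le6$, then all its outside neighbors are in $T$ and one of them lies in a triangle. It remains to exclude a triangle $vxy$ with $v\in T$. Here $x$ and $y$ are $4$-vertices. Delete $v,x,y$ and force the other two neighbors of $x$. A coloring extends: color $y$ and then $v$ greedily, and put $x$ in $M$. A bad set $B$ contains both forced vertices, since otherwise $\rho(B)\le2$. So $\rho(B+x)\le6$. But $B+x$ misses $v$ and $y$, and its outside neighbor $y$ is not in $T$, a contradiction.
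\end{proof}

Let $u$ be a $4$-vertex with neighbors $v\in T$ and $f_1,f_2,f_3$. Let $K$ be $G-u-v$ with $f_1,f_2,f_3$ forced. A coloring of $K$ would extend by coloring $v$ greedily and putting $u$ in $M$. We have $\rho(K)=-5$. A proper subset $A$ containing at least two of the $f_i$ has $\rho_K(A)=\rho(A+u)-9\ge-2$ by Lemma~\ref{lem:seven}. Other nonempty sets have $\rho_K(A)\ge2$. So $K$ is lean.

If $f_1\in T$ and $f_2\notin T$, suppress $f_1$. We obtain a lean instance of potential $-4$ in which $f_2$ has degree $3$, contrary to Lemma~\ref{lem:lean}(i). So every $4$-vertex has $0$, $1$ or $4$ neighbors in $T$. Since $r=-2$, there are $\frac32|T|+2$ vertices of degree $4$. If each had at most one neighbor in $T$, then $|T|\le1$ and $n\le4$, which is absurd. So some $4$-vertex has four neighbors in $T$.

Let $u$ be any such vertex. If three of its neighbors have pairwise distinct neighborhoods, take them as $f_1,f_2,f_3$ and suppress them in turn. This gives a lean instance of potential $-2$, which is impossible. If three of them have the same neighborhood $\set{u,x,y}$, color $G$ without these six vertices. Then put $u,x,y$ in $F$ and the other three in $M$, again a contradiction.

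So the neighbors of $u$ form two pairs with equal neighborhoods. Every vertex adjacent to one of them therefore has at least two, and hence four, neighbors in $T$. By connectivity, $V-T$ is independent, and $(T,V-T)$ is a coloring. This rules out the first alternative.

\subsection{Every cycle has a root}

Now each plain vertex has at most one plain neighbor, so $G$ has no unrooted cycle.

\begin{lemma}\label{lem:link}
Let $v\in T'$ have neighbors $z$ and $y$.
\begin{enumerate}[(i)]
\item The vertex $z$ is not heavy.
\item If $y$ is plain, and a set $S\ni z$ contains neither $y$ nor a neighbor of $y$, then $\rho(S)\ge4$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first exclude the following situation.

\smallskip
$(*)$ \emph{A set $S\ni z$ with $v,y\notin S$ has $\rho(S)=3$. The only boundary edges of $S+v$ are $vy$ and $xy'$, where $y'\ne y$ is light. Some coloring of $G[S]$ has $z,x\in F$, and another has $z,x\in M$.}

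\smallskip
In $G-S-v$, add the edge $yy'$. If it is already present, instead raise $y'$, and also root $y$ if $y$ is plain. A coloring with $y'\in M$ extends with $z,x\in F$ and $v\in M$. A coloring with $y'\in F$ extends with $z,x\in M$ and $v\in F$. This reduction saves at least $4=\rho(S+v)$, contrary to Lemma~\ref{lem:gap1}(i).

\medskip
(i) Suppose $z$ is heavy. If $zy$ is an edge, then $\rho(\set{z,v,y})=0$, so $G$ is this triangle. It is colored by taking $F=\set z$. Otherwise $(*)$ holds with $S=\set z$.

\medskip
(ii) Suppose $\rho(S)\le3$. By Lemma~\ref{lem:gap1}(iii), $\rho(S)=3$, $r=-2$, and all nonempty subsets of $S$ have potential at least $3$. Every reduction of $S+v$ saves at most $3$. Let $x_1y_1,\dots,x_dy_d$ be the boundary edges of $S$ other than $zv$. We have $d\ge1$, as otherwise $\rho(V-S)=0$.

Any coloring of $G[S]$ extends to $v$ with the color opposite to that of $z$, and then $vy$ saves $2$. So the edges $x_iy_i$ save at most $1$ together. Forcing $x_i$ therefore gives a coloring $\varphi_i$ in which $x_iy_i$ is the only $F$-edge among them, and $y_i$ is light. The $y_i$ are distinct, since otherwise $\rho(S+y_i)\le-1$ for some $i$.

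We claim that no coloring of $G[S]$ has one of $z,x_1,\dots,x_d$ free or in an unrooted $F$-component. For $x_i$, the edge $x_iy_i$ would save $2$ or $5$. For $z$, the vertex $v$ could take the color opposite to that of $y$, so $vy$ would save $5$.

Given two distinct vertices among $z,x_1,\dots,x_d$, add to $G[S]$ a new light vertex adjacent to both. The result is smaller than $G$ and has all potentials at least $-1$, so it is colorable. By the claim, the two vertices get the same color.

If $\varphi_i$ and $\varphi_j$ agree on $z$ for some $i\ne j$, an exchange saves $2$ on $x_iy_i$ and $x_jy_j$, which is too much. So $d\le2$. There is a coloring $\varphi_0$ with all $x_i$ in $M$. For $d=1$, root $x_1$ and use the claim. For $d=2$, take a coloring in which $x_1$ and $x_2$ agree.

Suppose some such $\varphi_0$ agrees on $z$ with some coloring in which $x_i\in F$. Then $x_iy_i$ needs no operation, because we can choose between the two colorings after seeing the color of $y_i$. This saves $5$, which is impossible. Hence $d=1$, and colorings that differ on $x_1$ also differ on $z$. Since $z$ and $x_1$ agree in some coloring, they agree in all of them. So $(*)$ holds, a contradiction.
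\end{proof}

A \emph{tripod} is a plain $4$-vertex with at least three neighbors in $T'$.

\begin{lemma}\label{lem:tripod}
Let $y$ be a tripod with neighbors $v_1,v_2,v_3\in T'$ and $y'$. Then (i) $y'\notin P$, (ii) $r=-2$, and (iii) $y'$ is not a tripod.
\end{lemma}
\begin{proof}
Put $Y=\set{y,v_1,v_2,v_3}$, and let $z_i$ be the other neighbor of $v_i$. The $z_i$ are counted and raised with multiplicity.

\medskip
(i) Suppose $y'\in P$. Delete $Y+y'$, and both raise and root $z_1$, at cost $6$. In any coloring, $z_1$ is free or in an unrooted $F$-component, with respect to the original weights and roots. Color $v_2,v_3,y'$ greedily, color $y$ by the minority rule, and give $v_1$ the color opposite to that of $y$. This would color $G$. So there is a bad set. It contains $z_1$ and has potential at most $3$ in $G$, contrary to Lemma~\ref{lem:link}(ii).

\medskip
(ii) Delete $Y$ and raise $z_1,z_2,z_3$. A coloring extends with $y\in F$ and all $v_i\in M$. A bad set $B$ contains at least two of the $z_i$, since otherwise $\rho(B)\le0$. Suppose it contains just $z_1$ and $z_2$, so that $\rho(B)\le3$. Then $y'\in B$ by Lemma~\ref{lem:link}(ii), and the proper set $B\cup\set{y,v_1,v_2}$ has potential at most $-1$. This is impossible.

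So $B$ contains all three, and $\rho(B)\le6$. If $y'\in B$, then $\rho(B\cup Y)\le-2$, so $B\cup Y=V$ and $r=-2$. Otherwise $\rho(B\cup Y)\le3<\rho(V-y')$, and $r=-2$ by Lemma~\ref{lem:gap1}(iii).

\medskip
(iii) Suppose $y'$ is a tripod, and define $v_j'$, $z_j'$ and $Y'$ accordingly. Put $X=Y\cup Y'$. Delete $X$ and raise every $z_i\ne y'$. A coloring extends: put $y$ in $F$ and the $v_i$ in $M$, color the remaining $v_j'$ greedily, and color $y'$ by the minority rule. By Lemma~\ref{lem:link}(ii), a bad set contains all three $z_i$. So $Y\cap Y'=\emptyset$, and some $B\subseteq V-X$ containing $z_1,z_2,z_3$ has $\rho(B)\le6$. Choose such a $B$ maximal, and put $W=B\cup Y$ and $R=V-X-B$. Since $\rho(W)=\rho(B)-3$, we have $\rho(B)=6$ and $\rho(W)=3$.

If two of the $z_j'$ were in $B$, adding $y'$ and the corresponding $v_j'$ to $W$ would give a proper set of potential $-1$. So we may assume $z_1',z_2'\in R$. We have $\rho(X)=19$ and hence $\rho(V-X)=9$. If $e(B,R)=0$, then $\rho(R)=3$, contrary to Lemma~\ref{lem:link}(ii). So some $x\in B$ has a neighbor in $R$.

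Color $G[W]$ with $x$ forced. Then $y\in M$, since otherwise the standard reduction saves at least $3$. In $G[R]$, perform the standard operations for the edges between $B$ and $R$, and then raise $z_1'$ and $z_2'$. Any coloring extends with $y'\in F$, $v_1',v_2'\in M$, and $v_3'$ opposite to $z_3'$.

Let $B'$ be a bad set. Suppose it contains $t$ of $z_1',z_2'$, and let $s$ be the amount saved on the edges between $B$ and $B'$. Then $\rho(B\cup B')\le3+3t-s$, so $t=2$ by the maximality of $B$. Thus
\[
\rho(W\cup B'\cup\set{y',v_1',v_2'})\le2-s .
\]
This set misses $v_3'$, so $s=0$, and $B'=R$ by~\eqref{eq:two}. But then the $F$-edge at $x$ gives $s\ge1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pot} for $k=2$]
Let $H=G-P$. Each $v\in P$ has $p(v)-5d(v)=-2d(v)$, and $P$ is independent. Therefore $r=\sum_{v\in V(H)}(p(v)-2d(v))-e(H)$.

For a component $K$ of $H$, let $g(K)$ be its number of roots, and put $\kappa(K)=e(K)+g(K)-|K|\ge-1$. Then $-r=\sum_Kc(K)$, where
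\[
c(K)=\kappa(K)+2\sum_{v\in K,\ w(v)=1}\bigl(d(v)+g(v)-4\bigr)+|\set{v\in K: v\text{ is heavy}}| .
\]
Each term of the middle sum is nonnegative. If $\kappa(K)=-1$, then $K$ consists of one or two plain vertices. By Lemma~\ref{lem:tripod}(i) and~(iii), one of them has degree at least $5$, so $c(K)\ge1$. Hence $c(K)\ge0$ for all $K$, and $\sum_K c(K)\le2$. By Lemma~\ref{lem:link}(i), a component with a heavy vertex would have at least three roots and $c(K)\ge3$. So all weights are $1$.

Since every cycle has a root, a component with $\kappa\le0$ is a tree with at most one root. As $(P,V-P)$ is not a coloring, some component $K_0$ has $\kappa(K_0)\ge1$. It follows that $d(v)+g(v)=4$ for all vertices of components with $\kappa\ge0$.

\medskip
{\bf Case 1:} $r=-2$. We declare some edges between $H$ and $P$ \emph{active}. If $\kappa(K_0)=2$, no edge is active. Otherwise a second component $K_1$ has $c(K_1)=1$. In that case contract each component of $H$ to a vertex, take a path from $K_0$ to $K_1$, and make its edges active.

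The \emph{marks} of a component $K$ are its roots and its ends of active edges. Let $\mu(K)$ be their number. Every component either is a tree with at most one mark, or has $\kappa(K)\ge0$ and $e(K)+\mu(K)-|K|=2$. In each component of the second kind choose a vertex $u_K$ as follows.
\begin{itemize}
\item If $\mu(K)=1$, take the rooted vertex. It lies on every cycle of $K$.
\item If $\mu(K)=2$, take a rooted vertex on the unique cycle of $K$.
\item If $\mu(K)=3$, take the median of the three marks in the tree $K$.
\end{itemize}
Then $K-u_K$ is a forest with at most one mark in each component. The degree of $u_K$ in $K$ plus its number of marks is at least $3$. So $u_K$ has at most one inactive edge to $P$.

Let $M$ consist of the vertices $u_K$ and of those vertices of $P$ that have no active edge and at most one neighbor among the $u_K$. Let $F=V-M$. Then $G[M]$ has maximum degree at most $1$.

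In $G[F]$, orient each tree of $H-M$ towards its mark, or towards any vertex if it has none. Orient the active edges towards $P$, and the other edges at $P$ away from $P$. At each vertex, the outdegree plus the number of roots is at most $1$. So each component $C$ of $G[F]$ has $e(C)+g(C)\le|C|$. Since every cycle has a root, $C$ is a tree with at most one root. Thus $(M,F)$ is a coloring.

\medskip
{\bf Case 2:} $r=-1$. Now $\kappa(K_0)=1$, and all other components have $\kappa=0$. By Lemma~\ref{lem:plain}, each plain vertex of $H$ has $\sigma\le4$, and so has four light neighbors. By Lemma~\ref{lem:tripod}(ii), at least two of them are in $H$. Hence each component other than $K_0$ is a single light $3$-vertex. Also, $K_0$ is an edge $qq'$ or a path $qyq'$, with $q,q'$ light and $y$ plain. Each vertex of $K_0$ has two neighbors in $P$.

Let $u$ be the neighbor of $q$ in $K_0$. Let $\Gamma$ be the component containing $q$ of the bipartite subgraph between $P$ and $V(H)-u$.

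Suppose $\Gamma$ contains $q'$ or a cycle. Let $J$ be a path in $\Gamma$ from $q$ to $q'$, or a cycle of $\Gamma$ together with a shortest path from $q$ to it. Put $I=V(J)-P$. Let $M$ consist of $I$ and the vertices of $P$ with at most one neighbor in $I$. The set $I$ is independent, each of its vertices has at most one neighbor in $P-V(J)$, and $M$ misses $V(J)\cap P$. So $G[M]$ has maximum degree at most $1$. Each component of $H-I$ is a tree with at most one root, and the vertices of $P-M$ can be added to $F$ by the minority rule. This colors $G$.

Otherwise $\Gamma$ is a tree whose leaves are neighbors of $u$ in $T'$. There are at most two of these, so $\Gamma$ is a path and contains no vertex of $H-K_0$. Hence $q$ and $u$ have the same two neighbors $v,v'$ in $P$, both in $T'$. Now $M=(P-v-v')\cup\set{q,u}$ gives a coloring. This final contradiction completes the proof.
\end{proof}

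\section{$\eFF$-colorings for $D\ge2$}\label{sec:more}

Now $k\ge3$. Give each vertex the charge $ch(v)=p(v)-Nd(v)/2$. The charges sum to $r$.

\subsection{Odd $D$}

Here $k=2m\ge4$ and $N=6m-1$.

\begin{lemma}\label{lem:even}
A $4$-vertex of weight $1$ has at most two neighbors in $T$.
\end{lemma}
\begin{proof}
Suppose such a vertex $u$ has neighbors $v_1,v_2,v_3\in T$ and $a$. Obtain $G'$ from $G-u-v_3$ by forcing $v_1$ and $v_2$ and raising $a$ by $h$. Each of these three operations costs at most $3m+2$. A coloring of $G'$ extends by coloring $v_3$ greedily and putting $u$ in $M$. Let $B$ be a bad set.

If $B$ contains at most one of $v_1,v_2,a$, then $\rho(B)\le3m-1$. If it contains all three, then $\rho(B+u)\le3m+3\le N-2$. Both contradict Lemma~\ref{lem:gap2}. So we may assume that $B$ contains $v_1$ and exactly one vertex $b\in\set{v_2,a}$. Then $S=B+u$ has $\rho(S)\le6m=N+1$ and $|S|\le n-2$. Also $|S|\ge4$, since nonempty sets of at most two vertices have positive potential in $G'$.

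We have $\rho(V-v_3)=r+N-2+3m\ge N$. So by Lemma~\ref{lem:gap2}, every superset of $S$ missing $v_3$ has potential at least $N$. Hence, among the outside vertices other than $v_3$, at most one has two neighbors in $S$ and none has more. The vertex $v_3$ has only one neighbor in $S$, as otherwise $\rho(S+v_3)\le N+3-3m<N-2$. Thus Lemma~\ref{lem:gap3} applies to $S$.

Color $G[B]$ with $b$ forced, which is possible by Lemma~\ref{lem:gap2}. By Lemma~\ref{lem:bad}, $v_1$ is in $M$ and cannot be moved to $F$. So it has two neighbors in $F$ and none in $M$. Now $u$ can be added to $F$, or to $M$ in a component of weight $h$. This contradicts Lemma~\ref{lem:gap3}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pot} for even $k\ge4$]
Define an instance $G^*$ for $k=2$ on the same graph, with no roots. The vertices of $T$ and those of weight $1$ get weight $1$. Those of weight $k+1$ get weight $3$, and all others get weight $2$. A coloring of $G^*$ is a coloring of $G$. Let $\rho^*$ and $ch^*$ be the potential and charge in $G^*$.

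We check that $ch^*(v)\ge ch(v)$ for all $v$, using Lemmas~\ref{lem:deg} and~\ref{lem:three}. Both charges equal $\frac32$ on $T$. Both equal $-1$ at a $2$-vertex and at a $4$-vertex of weight $1$. A vertex that gets weight $2$ has $ch\le ch^*=-\frac32$ if its degree is $3$, and $ch\le ch^*=-4$ if its degree is $4$. Each further edge lowers $ch$ by $N/2$ and $ch^*$ by only $5/2$. Hence $\rho^*(V)\ge r\ge-2$.

In $G^*$, let each vertex of $T$ send $\frac12$ to each neighbor. By Lemmas~\ref{lem:indep} and~\ref{lem:even}, every final charge $ch'(v)$ is at most $0$. At most $\frac12$ crosses each edge, so for every $A\subseteq V$,
\[
\rho^*(A)=\sum_{v\in A}ch^*(v)+\tfrac52e(A,V-A)\ge\sum_{v\in A}ch'(v)\ge\rho^*(V)\ge-2 .
\]
By Section~\ref{sec:one}, $G^*$ is colorable, a contradiction.
\end{proof}

\subsection{Even $D$}

Here $k=2m+1$ and $N=6m+\frac12$. By Lemma~\ref{lem:gap2}, a nonempty set that misses at least two vertices has potential at least $N-1$.

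\begin{lemma}\label{lem:odd}
A $4$-vertex of weight $1$ has at most one neighbor in $T$.
\end{lemma}
\begin{proof}
Suppose such a vertex $u$ has neighbors $v_1,v_2\in T$ and $a,b$. Let $x_i,y_i$ be the other neighbors of $v_i$. Delete $u,v_1,v_2$, and raise each of $x_1,y_1,x_2,y_2$ by $m$, with multiplicity. A coloring extends by coloring $u$ greedily and then $v_1,v_2$ by the minority rule, since $1+2m=k$. Let $B$ be a bad set.

Add $v_i$ to $B$ whenever $x_i,y_i\in B$. The resulting set has potential at most $-3+c_1+c_2$, where $c_i$ is $0$, $3m$ or $3m+2$ according as $B$ contains none, one or both of $x_i,y_i$. Since $6m-1<N-1$, the set $B$ contains all of $x_1,y_1,x_2,y_2$. So $S=B\cup\set{v_1,v_2,u}$ satisfies
\[
\rho(S)\le N-\tfrac12-N|B\cap\set{a,b}| .
\]
By Lemma~\ref{lem:gap2} and $\rho(S)>-3$, neither $a$ nor $b$ is in $S$.

We claim that $S$ is closed. Otherwise $\rho(S+y)\le N-\frac32$ for some outside vertex $y$. By Lemma~\ref{lem:gap2}, $S+y=V-y'$ for some $y'$, and $y$ has weight $1$ and exactly two neighbors in $S$. So $y$ is a $3$-vertex adjacent to $y'$. By Lemmas~\ref{lem:indep} and~\ref{lem:three}, $y\in T$, $y'\notin T$ and $w(y')\in\set{1,h+1}$. But then $\rho(V-y')>N$, a contradiction. Thus Lemma~\ref{lem:gap3} applies to $S$.

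Suppose $u$ is the only boundary vertex. We can color $G[S]$ with $u$ forced. We can also color $G[B+v_1]$ with $v_1$ forced, color $v_2$ greedily, and put $u$ in $M$. These two colorings contradict Lemma~\ref{lem:gap3}(ii).

So some $x\in B$ is a boundary vertex of $S$. In $G[B]$, raise each of $x_1,y_1,x$ by $m$, with multiplicity. A nonempty set affected by at most two of these operations keeps potential at least $N-1-6m$. A set $A$ affected by all three has $\rho(A)=\rho(A+v_1)+3m-2\ge N+3m-3$, so it keeps potential at least $-\frac52$. Hence this instance has a coloring. Extend it greedily to $v_1$ and $v_2$.

If both $v_1$ and $v_2$ are in $M$, put $u$ in $F$, where it forms its own component. Then $x$ lies in another $F$-component or in an $M$-component of weight at most $k-m=h$. This contradicts Lemma~\ref{lem:gap3}(i).

Otherwise $u$ can be put in an $M$-component of weight at most $h$. Alternatively, we can uncolor $v_1$, put $u$ in $F$, and color $v_1$ by the minority rule. These two colorings agree on $B$, contrary to Lemma~\ref{lem:gap3}(ii).
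\end{proof}

Call a vertex \emph{ordinary} if it is a $3$-vertex of weight $h$, or a $4$-vertex of weight $1$ with a neighbor in $T$. By Lemmas~\ref{lem:three} and~\ref{lem:odd}, ordinary vertices have degree $3$ in $H=G-T$.

\begin{lemma}\label{lem:k4}
No four ordinary vertices form a clique.
\end{lemma}
\begin{proof}
Let $Q=\set{u_1,\dots,u_4}$ be such a clique. Suppose first that some $v\in T$ is adjacent to two of its vertices, say $u_1$ and $u_2$. By Lemma~\ref{lem:gap2}, we can color $G-Q-v$ with the third neighbor of $v$ raised by $m$ if it lies outside $Q$. If both $u_3$ and $u_4$ have a neighbor in $F$, put $u_3,u_4,v$ in $M$ and $u_1,u_2$ in $F$. Otherwise put $u_1,u_2$ in $M$ and $u_3,u_4,v$ in $F$. Either way $G$ is colored.

So the neighbors of $Q$ in $T$ are distinct. Let $j$ vertices of $Q$ have weight $h$, so that $\rho(Q)=2N-4-3mj$. If $j\ge2$, then $\rho(Q)<N-2$, so $Q=V$, $j=4$ and $r=-3$, which is false. Hence we may assume that $u_i$ has a neighbor $v_i\in T$ for $i\le3$, and also for $i=4$ if $j=0$.

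Delete $Q$, $v_3$, and $v_4$ if it exists. Add the edge $v_1v_2$, and raise $v_1$ and $v_2$ by $1$. In a coloring, $v_1$ and $v_2$ are not both in $M$, so let $v_2\in F$. Color the deleted $v_i$ greedily. Then extend to $Q$ by taking
\[
M\cap Q=\begin{cases}\set{u_2,u_4}&\text{if }v_1\in M,\\ \set{u_3,u_4}&\text{if }v_1,v_3\in F,\\ \set{u_1,u_2}&\text{if }v_1\in F,\ v_3\in M.\end{cases}
\]
The new $M$-component has weight at most $h+1\le k$. No cycle arises in $F$; in the second case the path $v_1u_1u_2v_2$ replaces the added edge.

So there is a bad set $B$. By Lemma~\ref{lem:gap2} it contains $v_1$ and $v_2$, and then
\[
\rho(B\cup Q)\le(N+3)+\rho(Q)-2N=N-1-3mj .
\]
This set misses at least $2-j$ vertices, contrary to Lemma~\ref{lem:gap2}.
\end{proof}

The \emph{Moser spindle} consists of a vertex $z$, two disjoint triangles $a_ib_ic_i$ for $i=1,2$, and the edges $za_i$, $zb_i$ and $c_1c_2$. We use the following case of part (A) of the Main Theorem of~\cite{CY1}.

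\begin{theorem}[Cranston and Yancey]\label{thm:CY}
Let $Z$ be a graph containing neither $K_4$ nor the Moser spindle, and let $F_0\subseteq V(Z)$. Suppose $3|A-F_0|+|A\cap F_0|-2e(A)\ge-1$ for all $A\subseteq V(Z)$. Then $Z-I$ is a forest for some independent set $I$ disjoint from $F_0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:pot} for odd $k$]
Each vertex of $T$ has charge $\frac94$. Let it send $\frac34$ to each neighbor. Write $-c(v)$ for the final charge of $v\in V(H)$. By Lemmas~\ref{lem:three} and~\ref{lem:odd}, the vertices of $H$ are of three kinds.
\begin{enumerate}[(A)]
\item Ordinary vertices. They have $d_H=3$ and $c\in\set{\frac14,\frac34}$.
\item $4$-vertices of weight $1$ with no neighbor in $T$. They have $d_H=4$ and $c=1$.
\item All others. A $2$-vertex has $d_H=2$ and $c=1$, and the rest have $c\ge\frac34d_H$.
\end{enumerate}
The last bound is equivalent to $ch(v)\le-\frac34d(v)$. It holds because a $3$-vertex of weight more than $h$ has $ch\le-\frac94$, a $4$-vertex of weight at least $2$ has $ch\le-4$, and a vertex of degree $d\ge5$ has $ch\le-1-\frac{13}4(d-4)$. Thus $c\ge0$ everywhere, and
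\begin{equation}\label{eq:budget}
\sum_{v\in V(H)}c(v)=-r\le\tfrac52 .
\end{equation}

Let $Z$ be the largest subgraph of $H$ with minimum degree at least $2$, possibly empty. It suffices to find a set $I$ of vertices of kinds (A) and (B) such that $Z-I$ is a forest, and $I$ either is independent or spans a single edge, which has an end of kind (B). Indeed, let $M$ consist of $I$ and the vertices of $T$ with at most one neighbor in $I$. The $M$-components are trees of weight at most $h+1\le k$, and $V-M$ induces a forest.

By \eqref{eq:budget}, a vertex of kind (C) in $Z$ has $d_H=2$. Every vertex of $Z$ not of kind (A) has $c\ge1$. Suppose $Z$ has two such vertices. Then $H$ has at most two other non-isolated vertices, and they are ordinary. Since $|V(Z)|\ge3$, it follows that $Z$ is $K_4$ minus an edge. We take $I$ to be one of its ordinary vertices.

Otherwise let $F_0$ be the set of vertices of kind (C) in $Z$. The inequality in Theorem~\ref{thm:CY} holds: when it is written as a sum over vertices, ordinary vertices contribute at least $0$, and the one possible other vertex contributes at least $-1$. So we are done unless $Z$ contains a Moser spindle or a $K_4$.

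In a Moser spindle, $z$ is of kind (B). By \eqref{eq:budget}, $Z$ is this spindle, and we take $I=\set{z,c_1,a_2}$.

Finally, let $Q$ be a $K_4$ in $Z$. By Lemma~\ref{lem:k4}, it consists of a vertex $z$ of kind (B) and three ordinary vertices. So exactly one edge of $H$ leaves $Q$. Suppose $Z$ has a vertex outside $Q$; it is ordinary. By \eqref{eq:budget}, its component in $H-Q$ consists of at most three vertices, all ordinary. At least three edges of $H$ would then join this component to $Q$, which is impossible. So $Z=Q$, and we take $I$ to be $z$ and one other vertex of $Q$.
\end{proof}

\section{Concluding remarks}

1. For $D=1$, bounding the degrees in $G[M]$ is the same as bounding its components. So Theorem~\ref{thm:main} supplies the case missing from~\cite[Theorem 1.2]{CKY}, and the exact bounds for simple graphs are now known in both versions for every $D\ge1$.

2. The graphs $G_t$ contain many copies of $K_4$. We do not know the exact bounds for $K_4$-free graphs or for triangle-free graphs.

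\begin{thebibliography}{9}
\bibitem{BK} O.~V. Borodin and A.~V. Kostochka, Vertex decompositions of sparse graphs into an independent vertex set and a subgraph of maximum degree at most 1, \emph{Siberian Math. J.} 52 (2011), 796--801.
\bibitem{CKY} I. Choi, A. Kostochka, and M.~P. Yancey, Partition of sparse multigraphs into a forest and a forest with restrictions, arXiv:2505.17408.
\bibitem{CY1} D.~W. Cranston and M.~P. Yancey, Sparse graphs are near-bipartite, \emph{SIAM J. Discrete Math.} 34 (2020); arXiv:1903.12570.
\bibitem{CY2} D.~W. Cranston and M.~P. Yancey, Vertex partitions into an independent set and a forest with each component small, \emph{SIAM J. Discrete Math.} 35 (2021); arXiv:2006.11445.
\bibitem{GKKLP} A. Grzesik, L. Kopfov\'a, G. Kucheriya, B. Li, and M. Prorok, Proof of the mad conjecture and its coloring applications, arXiv:2610.04645.
\bibitem{NS} W. Nadara and M. Smulewicz, Decreasing the maximum average degree by deleting an independent set or a $d$-degenerate subgraph, arXiv:1909.10701.
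\bibitem{Y} M. Yancey, Partition of sparse graphs into two forests with bounded degree, arXiv:2403.05387.
\end{thebibliography}

\end{document}
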